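\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}
\def\Or{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\la{\lambda}
\def\ka{\kappa}
\def\vp{\varpi}
\def\QED{\hfill{\bf QED}}

\title{Brane charges for simple groups\\ with fundamental group of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the charge group of the maximally symmetric untwisted branes, at every level, for every compact simple Lie group whose fundamental group has prime order. This covers SO$(N)$, PSp$(n)$, the half-spin groups, $E_6/\Z_3$ and $E_7/\Z_2$, including all of the `pathological' models among them. We also find the charge groups of the twisted branes of SO$(2n)$ and $E_6/\Z_3$, and show that they agree with the untwisted ones. The main tool is an integral presentation of the NIM-rep that needs no formula for its coefficients between resolved fixed points.
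\end{abstract}

\section{Introduction and Background}

The maximally symmetric D-branes of a WZW model span a NIM-rep $\N$ of the fusion ring. Boundary renormalisation group flows force their charges to obey \cite{FS}
\begin{equation}\label{charge}
\dim(\la)\,q(x)=\sum_y \N_{\la x}{}^{y}\,q(y)\ .
\end{equation}
The solutions form a finite abelian group, the \emph{charge group}, which is expected to capture part of the twisted K-theory of the target space \cite{MMS,Braun,Douglas}. For a simply connected simple group $G$ at level $k$, the untwisted branes have charge group $\Z_M$, where $M$ is the greatest common divisor of the dimensions of the elements of the fusion ideal \cite{FS,BDR}. The same group was found for the twisted branes in \cite{GG03,V,FGM}, in part assuming conjectured formulae for $M$.

For a quotient $G/\Gamma$ the difficulty comes from the fixed points of the simple currents. Gaberdiel and Gannon studied SU$(n)/\Z_d$ in \cite{GG04,GG06}. The main result of \cite{GG06} is the charge group of the twisted branes (the $\cD^*$ NIM-rep) for odd $n$, assuming a conjecture of \cite{GG03}. They conjectured that the same formula holds for even $n$, and for the untwisted branes (the $\cD$ NIM-rep), as long as the model is not \emph{pathological}. A model is pathological if its simple current has dimension $-1$ rather than $+1$ modulo $M$.

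Much less is known for the other simple groups. The pathological ones were listed in \cite{GG04}, which also treats the levels without fixed points. General descriptions of the NIM-reps are given in \cite{BFS,FRS,EG}. Beltaos \cite{Bel} extended the fixed point factorisation of \cite{GW} beyond SU$(n)$, and announced an application to charges. To our knowledge the charge groups themselves have not been determined.

In this paper we determine them whenever $\Gamma$ has prime order $p$. Call an irreducible representation of $G$ \emph{charged} if $\Gamma$ acts on it non-trivially, and \emph{neutral} otherwise. Let $D$ be the greatest common divisor of the dimensions of the charged representations; it suffices to use the fundamental ones. Let $\epsilon=\pm1$ be the sign that detects pathology. The values are as follows, where $v_p$ is the $p$-adic valuation.
\begin{center}
\begin{tabular}{l|c|c|c}
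$G/\Gamma$ & $p$ & $\epsilon$ & $D$\\ \hline
SU$(n)/\Z_p$ & $p$ & $(-1)^{(p-1)n/p}$ & $p^{v_p(n)}$\\
SO$(2n+1)$, $n\ge2$ & $2$ & $-1$ & $2^n$\\
PSp$(n)$, $n\ge 3$ & $2$ & $(-1)^{n(n+1)/2}$ & $2^{v_2(2n)}$\\
SO$(2n)$, $n\ge4$ & $2$ & $+1$ & $2^{n-1}$\\
HSpin$(4m)$, $m\ge3$ & $2$ & $(-1)^m$ & $2^{v_2(4m)}$\\
$E_6/\Z_3$ & $3$ & $+1$ & $27$\\
$E_7/\Z_2$ & $2$ & $-1$ & $8$
\end{tabular}
\end{center}
The level $k\ge 1$ is always that of $G$, and is assumed to be one at which the $G/\Gamma$ model exists. We put $\ka=k+h^\vee$ and $a=v_2(\ka)$.
\medskip

\noindent{\bf Theorem 1.} \emph{Let $\Gamma$ have prime order $p$. The charge group of the untwisted branes of $G/\Gamma$ is}
\begin{equation}\label{main}
\boxed{\ \begin{array}{ll}
\Z_M\oplus (p-1)\cdot\Z_{\gcd(M,D)} & \text{if }\epsilon=+1\ ,\\[3pt]
\Z_{\gcd(M,2)}\oplus\Z_{\gcd(M,D)} & \text{if }\epsilon=-1\ ,
\end{array}}
\end{equation}
\emph{except in the following pathological cases, where it is the cyclic group $\Z_{\gcd(M,2D)}$:}
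\begin{itemize}
\item[(i)] SO$(2n+1)$ \emph{with $n\ge2$, at every level;}
\item[(ii)] SO$(3)$ \emph{with $4\,|\,\ka$;}
\item[(iii)] SU$(n)/\Z_2$ \emph{with $n=2^a-2\ge 6$;}
\item[(iv)] PSp$(n)$ \emph{with $n\ge5$ and $n=2^a-2$ or $n=2^a-3$.}
\end{itemize}

For example, SO$(2n+1)$ has charge group $\Z_{\gcd(M,2^{n+1})}$, while $E_7/\Z_2$ has $\Z_{\gcd(M,2)}\oplus\Z_{\gcd(M,8)}$. For SO$(3)$ and SU$(3)/\Z_3$ we recover the groups found in \cite{GG04}.

Our second result concerns the twisted branes. Here $\Gamma$ is cyclic, but its order need not be prime. We write $R(\,\cdot\,)$ for the representation ring.
\medskip

\noindent{\bf Theorem 2.} \emph{Let $\omega$ be a diagram automorphism of order two. Suppose that $\Gamma$ is generated by $z\,\omega(z)^{-1}$ for some central $z\in G$. Then the $\omega$-twisted branes of $G/\Gamma$ have charge group}
\begin{equation}\label{twisted}
\boxed{\ R(\Gamma)\otimes_{R(G)}\Z_M\ }
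\end{equation}
\emph{where $R(G)$ acts on $\Z_M$ through the dimension. Moreover, the untwisted branes admit a charge assignment modulo $M$ in which the D0-brane has charge $1$.}
\medskip

The hypothesis holds for SO$(2n)$, for $E_6/\Z_3$, and for the non-pathological SU$(n)/\Z_d$. In the last case the two assertions are the two conjectures of \cite{GG06} (sections 3.2 and 4.2.2 there). Neither theorem relies on a closed formula for $M$.

The paper is organised as follows. The next subsection contains two facts about the fusion ideal. The twisted branes are treated in section~2 and the untwisted branes in section~3. Section~4 relates the two, which completes the proofs, and section~5 contains our conclusions. The more technical arguments are in two appendices.

\subsection{Some background material and notation}

Let $\Lambda$ be the weight lattice, $W$ the Weyl group, $\rho$ the Weyl vector and $\theta$ the highest root, with $(\theta,\theta)=2$. Put $R=R(G)=\Z[\Lambda]^W$, and let $\F=R/I$ be the fusion ring. For $\xi\in\Lambda$ we denote by $[\xi]\in\F$ the class of the Weyl character of highest weight $\xi-\rho$, and by
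$$P(\xi)=\prod_{\alpha>0}\frac{(\xi,\alpha)}{(\rho,\alpha)}$$
its dimension. The class $[\xi]$ is antisymmetric under the affine Weyl group $W\ltimes\ka Q^\vee$. The classes with $\xi$ in the open alcove form a basis of $\F$, and
\begin{equation}\label{KW}
V\cdot[\xi]=\sum_\la\,[\xi+\la]\ ,
\end{equation}
where $\la$ runs over the weights of $V$ with multiplicity. The ideal $I$ consists of the characters vanishing on $X$, the set of $W$-conjugates of the points $\exp(2\pi i\xi/\ka)$ with $\xi\in\Lambda$ in the open alcove.

For an $\F$-module $N$ we put
$$Q(N)=N\otimes_R\Z=N/\langle (V-\dim V)\,x : V\in R,\ x\in N\rangle\ .$$
Thus $Q(\F)=\Z_M$, and $M$ annihilates every $Q(N)$. Solutions of (\ref{charge}) are homomorphisms $Q(\N)\to\Z_M$, so the charge group is isomorphic to $Q(\N)$.

A generator of $\Gamma$ has the form $\gamma=\exp(2\pi i\vp)$, where $J=k\vp$ is the corresponding simple current. It acts on the alcove by $\xi\mapsto w\xi+\ka\vp$, where $w\in W$ permutes $\alpha_0=-\theta$ and the simple roots. The sign in the table is $\epsilon=\det w=(-1)^{2(\rho,\vp)}$.
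\medskip

\noindent{\bf Proposition 1.} \emph{The ideal $I\,\Z[\Lambda]$ contains $\sum_{j=0}^{\ka-1}e^{j\alpha}$ for every long root $\alpha$, and it contains $J-\epsilon\,e^{\ka\vp}$. Consequently:}
\begin{itemize}
\item[(a)] \emph{$M$ divides $\ka$, and $\dim J\equiv\epsilon \pmod M$;}
\item[(b)] \emph{if $M$ is even, then $P(\xi+2^a\vp)\equiv P(\xi)\pmod 2$ for all $\xi\in\Lambda$.}
\end{itemize}

\noindent{\it Proof.} The ring $\Z[\Lambda]$ is free of rank $|W|$ over $R$ \cite{St}. So $\Z[\Lambda]/I\Z[\Lambda]$ is a free abelian group of rank $|X|$. Evaluation on $X$ is surjective after tensoring with $\mathbb C$, and is therefore injective. Hence $I\Z[\Lambda]$ contains every element that vanishes on $X$.

The first element vanishes on $X$ because $e^{\ka\alpha}=1\ne e^\alpha$ there. The function $e^{\ka\vp}$ is $W$-invariant on $X$, so Weyl's formula gives $[w\xi+\ka\vp]=\epsilon\, e^{\ka\vp}[\xi]$ on $X$. Taking $\xi=\rho$ shows that the second element vanishes. It also shows that $J[\xi]=[w\xi+\ka\vp]$ for all $\xi\in\Lambda$. Setting every $e^\la$ equal to $1$ maps $I\Z[\Lambda]$ onto $M\Z$, which gives (a).

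For (b), consider $Q(\Z[\Lambda])/2$. In this finite ring each $e^\la-1$ is nilpotent, so its units form a $2$-group. We have $e^{\ka\vp}=1$ in it by (a), and hence $e^{2^a\vp}=1$. The linear map $e^\xi\mapsto P(\xi)$ mod $2$ factors through this ring. \QED
\medskip

The next statement will bound the number of generators of certain quotients of $\F$. Let $W'$ be a finite reflection group preserving a lattice $\Lambda'$ in a Euclidean space $E$. Let $C$ be an open chamber, and assume that $\Lambda'\cap\overline C$ is generated by a basis of $\Lambda'$. Let $\Xi\subset E$ be a $W'$-stable coset of $\Lambda'$, and put $B=\Z[\Lambda']$.
\medskip

\noindent{\bf Proposition 2.} \emph{Let $I'$ be an ideal of $B^{W'}$. Suppose that $I'B$ contains an element $1+\sum_{j=1}^{\ka-1}c_je^{-j\beta}$, with $c_j\in\Z$ and $0\ne\beta\in E$. Then the number of generators of the abelian group $B^{W'}/I'$ is at most the number of $\eta\in\Xi\cap C$ with $2(\eta,\beta)/(\beta,\beta)\le\ka-1$.}
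\medskip

\noindent{\it Proof.} Put $\Delta_\eta=\sum_{u\in W'}\det(u)\,e^{u\eta}$ for $\eta\in\Xi$. The span $\Delta$ of these elements has the basis $\Delta_\eta$, $\eta\in\Xi\cap C$. We have $\Xi\cap C=\eta_0+(\Lambda'\cap\overline C)$ for a unique $\eta_0$. The product of $\Delta_{\eta_0}$ with the orbit sum of $\nu\in\Lambda'\cap\overline C$ is $\Delta_{\eta_0+\nu}$, plus terms $\Delta_\eta$ with $|\eta|<|\eta_0+\nu|$. So $\Delta$ is freely generated by $\Delta_{\eta_0}$ over $B^{W'}$, and $B^{W'}/I'\cong\Delta/I'\Delta$.

Multiplying the given element by $e^\eta$ and antisymmetrising, we find that $\Delta_\eta+\sum_jc_j\Delta_{\eta-j\beta}$ lies in $I'\Delta$. If $2(\eta,\beta)/(\beta,\beta)>\ka-1$, then every $\eta-j\beta$ here is shorter than $\eta$. The claim follows by induction on $|\eta|$. \QED

\section{The $\cD^*$ case}

In this section $\omega$ and $z$ are as in Theorem~2, $\gamma=z\,\omega(z)^{-1}$, and $d$ is the order of $\gamma$.

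\subsection{The NIM-rep}

We first recall the twisted NIM-rep $\N(\cA^*)$ of $G$ itself. Let $\mathfrak g'$ be $C_m$ for $G$ of type $A_{2m-1}$ or $A_{2m}$, $B_{n-1}$ for type $D_n$, and $F_4$ for type $E_6$. Its weight lattice is $\Lambda'=\Lambda/(1-\omega)\Lambda$; we write $W'$ and $\rho'$ for its Weyl group and Weyl vector. The twisted branes are labelled by the dominant weights $\hat b$ of $\mathfrak g'$ with
$$2(\hat b+\rho',\beta)/(\beta,\beta)\le\ka-1\ .$$
Here $\beta$ is the highest short root of $\mathfrak g'$, except for $A_{2m}$, where it is half the highest root. In all cases $\beta$ is the image of a root of $G$.

We use two consequences of the twisted Kac--Walton formula \cite{GG02,QRS,DL}. First, $R$ acts on $\N(\cA^*)$ through the restriction map $R\to\Z[\Lambda']^{W'}$. Second, for each label $\hat b$, the irreducible character of $\mathfrak g'$ with highest weight $\hat b$ sends $\hat 0$ to $\hat b$.
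\medskip

\noindent{\bf Proposition 3.} \emph{The map $V\mapsto V\cdot\hat0$ induces an isomorphism $\F/(V-\omega V)\cong\N(\cA^*)$. In particular $Q(\N(\cA^*))=\Z_M$, with generator $\hat0$.}
\medskip

\noindent{\it Proof.} The fundamental characters $V_i$ of $G$ restrict to the fundamental orbit sums of $\mathfrak g'$, plus lower terms. Hence restriction identifies $R/(V_i-\omega V_i)$ with $\Z[\Lambda']^{W'}$, and the map is well defined and onto. By Proposition~1, the image of $I\Z[\Lambda]$ in $\Z[\Lambda']$ contains $\sum_{j=0}^{\ka-1}e^{-j\beta}$. Proposition~2, with $\Xi=\Lambda'$, now shows that $\F/(V-\omega V)$ needs no more generators than there are labels $\hat b$. A surjection from such a group onto the free group on the labels is an isomorphism. \QED
\medskip

The $G/\Gamma$ model corresponds to the algebra $A=\bigoplus_jJ^j$ in the category of integrable modules, and its branes are the simple right $A$-modules \cite{FRS}. Its twisted branes are the simple right $A$-modules in the category of $\omega$-twisted modules. That category is the odd part of a $\Z_2$-crossed braided category \cite{Mu,McR}.

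Let $K$ be the simple current associated with $z$. The double crossed braiding is an isomorphism $\hat b\otimes K\to\hat b\otimes\omega(K)$ that is natural in $\hat b$. It gives a natural isomorphism $u_{\hat b}:\hat b\otimes J\to\hat b$. For an irreducible $V$, write $z_V$ for the scalar by which $z$ acts on $V$. By the hexagon identities, $1_V\otimes u_{\hat b}$ and $u_{V\otimes\hat b}$ differ by the monodromy of $V$ with $\omega(K)$. After replacing $z$ by $z^{\pm1}$ or $\omega(z)^{\pm1}$, which does not change $\Gamma$, this monodromy is $z_V$.

Since $\Gamma$ is cyclic and fixes every $\hat b$, each simple $A$-module is a simple object $\hat b$ on which $J$ acts by a multiple $s\,u_{\hat b}$. For given $\hat b$, the allowed $s$ form a coset of the group of $d$th roots of unity. We normalise $u$ so that $s=1$ is allowed for $\hat0$. The NIM-rep $\N(\cD^*)$ therefore has the basis $(\hat b,s)$, with
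\begin{equation}\label{Dstar}
V\cdot(\hat b,s)=(V\cdot\hat b,\ z_V\,s)\ .
\end{equation}
For SU$(n)$ this is the NIM-rep constructed in \cite{GG06}.

\subsection{Charges and charge groups}

Let $\zeta=e^{2\pi i/d}$, and let $t$ be the operator $(\hat b,s)\mapsto(\hat b,\zeta s)$. Define $m_i$ by requiring that $\gamma$ act on $V_i$ as $\zeta^{m_i}$. Then $z_{V_i}=\zeta^{m_i}z_{\omega V_i}$, so $\N(\cD^*)$ is a module over
$$S=\F[t]\,/\,\bigl(t^d-1,\ V_i-t^{m_i}\,\omega V_i\bigr)\ .$$

We claim that it is freely generated by $(\hat0,1)$. Given a label $(\hat b,s)$, write $\hat b=Y\cdot\hat0$ with $Y\in R$, and decompose $Y$ according to the action of $z$. Only the components on which $z$ acts by some $\zeta^js$ can contribute to the labels in the coset of $s$. Multiplying these components by $t^{-j}$ and adding them gives an element that sends $(\hat0,1)$ to $(\hat b,s)$. So $S\to\N(\cD^*)$ is onto.

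Now grade $S$ by $\deg V=z_V$ and $\deg t=\zeta$; all the relations are homogeneous. Multiplication by $t$ permutes the graded pieces freely. As a group, $S$ is thus the sum of $d$ copies of $S/(t-1)$, which is $\N(\cA^*)$ by Proposition~3. So $S$ is free of the same rank as $\N(\cD^*)$, and the claim follows. Consequently
\begin{equation}\label{QDstar}
Q(\N(\cD^*))=\Z_M[t]\,/\,\bigl(t^d-1,\ \dim(V_i)\,(t^{m_i}-1)\bigr)\ .
\end{equation}
This is (\ref{twisted}), and proves the first assertion of Theorem~2.

If $d=p$ is prime, the relations reduce to $t^p=1$ and $D(t-1)=0$. The group is then $\Z_M\oplus(p-1)\cdot\Z_{\gcd(M,D)}$.

For SU$(n)/\Z_d$ the relations are $t^d=1$ and $\binom nj(t^j-1)=0$. Localise at a prime $p$, and put $\nu=v_p(n)$, $\delta=v_p(d)$ and $\mu=v_p(M)$. We have $v_p\binom nj\ge\nu-v_p(j)$, with equality for $j=1,p,\dots,p^\nu$. So the relations become $t^{p^\delta}=1$ and $p^{\nu-i}(t^{p^i}-1)=0$ for $0\le i<\delta$. They are diagonal in the basis consisting of $1$ and the $t^l(t^{p^i}-1)$ with $0\le l<p^{i+1}-p^i$. The $p$-part of the group is therefore
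$$\Z_{p^\mu}\oplus\bigoplus_{i=0}^{\delta-1}(p^{i+1}-p^i)\cdot\Z_{p^{\min\{\mu,\nu-i\}}}\ ,$$
which is the formula of \cite{GG06}.\footnote{For SU$(4)/\Z_2$ with $4\,|\,M$ this gives $\Z_M\oplus\Z_4$. The further summand $\Z_4$ quoted for this example in section~3.2 of \cite{GG06} appears to be a misprint, since it conflicts with the general formula given there.}

\section{The $\cD$ charge group}

Now let $\Gamma$ have prime order $p$, let $\zeta=e^{2\pi i/p}$, and write $\N=\N(\cD)$.

\subsection{The NIM-rep}

We need only the following standard properties of $A$-modules \cite{FRS,GG04}.
\begin{itemize}
\item Each free $J$-orbit of weights gives one brane, and each fixed weight $\varphi$ gives $p$ branes $\varphi^{(j)}$. We write $e_0$ for the D0-brane, which is the orbit of the vacuum.
\item For a weight $\la$, the element $\la\cdot e_0$ is the orbit of $\la$ if $\la$ is not fixed, and $\sum_j\la^{(j)}$ if it is.
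\item The multiplicity of a free orbit $\{J^i\la\}$ in $V\cdot\varphi^{(j)}$ is the fusion coefficient $N_{V\varphi}{}^\la$. The multiplicities of the $p$ branes $\varphi'^{(j')}$ add up to $N_{V\varphi}{}^{\varphi'}$.
\item The operator $t$ that sends $\varphi^{(j)}$ to $\varphi^{(j+1)}$, and fixes the other branes, commutes with $\F$.
\end{itemize}
Hence there is an exact sequence of $\F$-modules
\begin{equation}\label{ses}
0\longrightarrow\F/(J-1)\ \stackrel{e_0}{\longrightarrow}\ \N\longrightarrow\overline\N\longrightarrow0\ .
\end{equation}
Here $\overline\N$ is a free $\Z[\zeta]$-module, with $\zeta$ acting as $t$, and it has one basis element for each fixed weight. All fixed weights have the same monodromy charge with respect to $J$. So the charged representations annihilate $\overline\N$, which is therefore a module over
$$\Or=\F\,/\,(\text{charged representations})\ .$$

Suppose that fixed weights exist. Let $\ka x$ be the barycentre of the orbit of the origin under $\xi\mapsto w\xi+\ka\vp$, and let $E$ be the fixed space of $w$. Let $C\subset E$ be the cone on which $(\eta,\alpha_i)>0$ for all nodes $i$ outside the orbit of the affine node. Since $(x,\theta)=1-1/p$, the fixed weights $\varphi$ are given by
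\begin{equation}\label{fixed}
\varphi+\rho=\ka x+\eta\in\Lambda\ ,\qquad \eta\in C\ ,\qquad(\eta,\theta)<\ka/p\ .
\end{equation}
There is a unique one, $\varphi_0$, for which $\eta=\eta_0$ is shortest. Put $e=\varphi_0^{(0)}$.
\medskip

\noindent{\bf Proposition 4.} \emph{The ring $\Or$ is a free abelian group, whose rank is the number of fixed weights. The module $\overline\N$ is freely generated by $e$ over $\Z[\zeta]\otimes\Or$.}
\medskip

The proof is given in appendix~A. Over $\mathbb C$, this statement is what one expects from orbit Lie algebras \cite{FSS} and fixed point factorisation \cite{GW,Bel}. The charge group is pure torsion, so we need it over $\Z$.

\subsection{Charges and charge groups}

After inverting $p$, the projector $\frac1p\sum_jt^j$ splits (\ref{ses}). The group $Q(\overline\N)$ is annihilated by $D$, which is a power of $p$. So away from $p$, the charge group agrees with $Q(\F/(J-1))=\Z_{\gcd(M,\epsilon-1)}$, as Theorem~1 asserts. It remains to find the $p$-part, and we may assume that $p\,|\,M$.

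Then $p\,|\,\ka$, and fixed weights exist. Indeed, they exist at every level for $B_n$, and for $C_n$ with $n$ even. In all other cases $p\,|\,h^\vee$, so that $p\,|\,k$. By Proposition~4 we obtain an exact sequence
\begin{equation}\label{Qseq}
\Z_{\gcd(M,\epsilon-1)}\ \stackrel{e_0}{\longrightarrow}\ Q(\N)\longrightarrow(p-1)\cdot\Z_{\gcd(M,D)}\longrightarrow0\ .
\end{equation}
For the groups covered by Theorem~2 we show in section~4 that the first map is a split injection. All the other groups have $p=2$, and we treat them here.

For $p=2$ we have $x=\vp/2$ and $w\vp=-\vp$. Let $V$ be charged. Its weights $\la$ have $(\la,\vp)\in\frac12+\Z$, and $w$ exchanges those with $(\la,\vp)>0$ and those with $(\la,\vp)<0$. So (\ref{KW}) gives $V\cdot\varphi_0=Y+JY$, where $Y=\sum_{(\la,\vp)>0}[\varphi_0+\rho+\la]$. No fixed weight occurs in $Y$, and hence $V\cdot e=Y\cdot e_0$. The dimension of $Y$ is
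\begin{equation}\label{y}
y(V)=\sum_{(\la,\vp)>0}P\bigl(\tfrac\ka2\vp+\eta_0+\la\bigr)\ .
\end{equation}
By Proposition~4 and the five lemma, $\N$ is the quotient of $\F/(J-1)\,e_0\oplus\F\,e$ by the relations $V\cdot e=Y\cdot e_0$. Therefore $Q(\N)$ is the $\Z_M$-module with generators $e_0$ and $e$, and relations
\begin{equation}\label{pres}
\boxed{\ (\epsilon-1)\,e_0=0\ ,\qquad\dim(V)\,e=y(V)\,e_0\ .\ }
\end{equation}
Here $V$ may be restricted to any set of charged generators of the ideal that defines $\Or$, such as the charged fundamental representations.

Put $\mu=v_2(M)\ge1$. For SU$(n)$ with $n$ even, Sp$(n)$, Spin$(4m)$ and $E_7$, let $2^c$ be the largest power of $2$ not exceeding $n-1$, $n$, $4m-3$ and $17$, respectively. The following is proved in appendix~B.
\medskip

\noindent{\bf Proposition 5.} \emph{Let $M$ be even, and let $V$ run over the charged fundamental representations.}
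\begin{itemize}
\item[(a)] \emph{For the four types of group just listed, $\mu\le a-c$.}
\item[(b)] \emph{For} PSp$(n)$ \emph{with $n\ge4$ and for} HSpin$(4m)$, \emph{if $\epsilon=1$ and $\mu\ge2$, then $2^\mu$ divides every $y(V)$.}
\item[(c)] \emph{If $\epsilon=-1$, then every $y(V)$ is even, except in cases} (i)--(iv) \emph{of Theorem~1. In case} (i), \emph{$y(V)$ is odd for the spinor. In cases} (ii)--(iv) \emph{it is odd for the defining representation.}
\end{itemize}

\subsubsection{The example of PSp$(3)$}

This example illustrates (\ref{pres}), and it is the one group left out of Proposition~5(b). We have $\epsilon=1$, $D=2$ and $c=1$. Assume that $\mu\ge2$, so that $a\ge3$. In orthogonal coordinates $\frac\ka2\vp=(\frac\ka2,\frac\ka2,\frac\ka2)$ and $\eta_0=(1,0,-1)$, and
$$P(l_1,l_2,l_3)=\frac{l_1l_2l_3}{720}\prod_{i<j}(l_i^2-l_j^2)\ .$$
As generators we take the defining representation $\mathbf 6$, and the virtual representation $\mathbf 8=\mathbf{14}'-\mathbf 6$ with weights $(\pm1,\pm1,\pm1)$. Writing $P_\eta=P(\frac\ka2\vp+\eta)$, we find
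$$y(\mathbf6)=P_{(2,0,-1)}\ ,\qquad y(\mathbf8)=P_{(2,1,0)}+P_{(2,1,-2)}-P_{(2,0,-1)}\ .$$
The product formula shows that $P_{(2,0,-1)}$ and $P_{(2,1,0)}$ have $2$-adic valuation $a-2$, and that $P_{(2,1,-2)}$ has valuation $a$. (At $k=4$ they equal $378$, $330$ and $616$.) So $y(\mathbf 6)$ is even, and $y(\mathbf8)$ and $4y(\mathbf6)$ are divisible by $2^{a-1}$, hence by $2^\mu$. Working $2$-locally, put $e'=e-\frac16y(\mathbf6)\,e_0$. The relations become $6e'=8e'=0$. The $2$-part of the charge group is thus $\Z_{2^\mu}\oplus\Z_2$, in agreement with (\ref{main}).

\subsubsection{The general argument}

Suppose first that $\epsilon=1$, so that the group is PSp$(n)$ or HSpin$(4m)$. If $\mu\ge2$, Proposition~5(b) shows that the relations (\ref{pres}) reduce $2$-locally to $De=0$. Together with the example, this gives (\ref{main}).

For $\mu=1$ we use a rank argument. The conformal weight $h_J$ is $kn/4$ for PSp$(n)$, and $km/4$ for HSpin$(4m)$. In the first case $2^a>n$ by Proposition~5(a), so $4\,|\,\ka$ and $kn\equiv-n(n+1)\equiv0$ mod $4$. In the second case $k$ and $m$ are both even. So $h_J$ is an integer.

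The characters of $\Or$ are the exponents fixed by $J$, and on them $J$ takes the value $e^{\pm2\pi ih_J}=1$. Each of them therefore occurs once at each end of (\ref{ses}), and twice in $\N$. So the surjection $\Or^2\to\N\otimes_\F\Or$ defined by $e_0$ and $e$ is a map between groups of equal rank. Since $\Or$ is torsion-free, it is an isomorphism. Applying $Q$ gives $Q(\N)/D\cong2\cdot\Z_{\gcd(M,D)}$. For $\mu=1$ this says that the $2$-part of $Q(\N)$ is $\Z_2\oplus\Z_2$, as required.

Now let $\epsilon=-1$, so that $2e_0=0$. If all $y(V)$ are even, the other relations reduce to $De=0$, which gives (\ref{main}). In cases (i) and (ii) there is only one charged fundamental representation. Its relation reads $e_0=De$, so the group is $\Z_{\gcd(M,2D)}$. In cases (iii) and (iv), Proposition~5(a) forces $\mu=1$. The relations then say only that $e_0=0$, and the group is $\Z_2=\Z_{\gcd(M,2D)}$.

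\section{Comparing charge groups of $\cD$ and $\cD^*$}

We return to the setting of Theorem~2. In section~5 of \cite{GG06}, Gaberdiel and Gannon proposed to transport charges between the two NIM-reps by an intertwiner attached to $\hat0$. We use a version of their idea whose target is $\N(\cA^*)$.

The currents $K$ and $\omega(K)$ act in the same way on $\N(\cA^*)$, so $J\otimes\hat0\cong\hat0$. Since $\Gamma$ is cyclic, $H^2(\Gamma,\mathbb C^\times)=0$, and $\hat0$ admits the structure of a left $A$-module. The functor
$$Z\longmapsto Z\otimes_A\hat0$$
takes right $A$-modules to twisted modules, commutes with fusion from the left, and sends $A$ to $\hat0$. It therefore induces a homomorphism of $\F$-modules $\N(\cD)\to\N(\cA^*)$ with $e_0\mapsto\hat0$. By Proposition~3, we obtain a homomorphism
\begin{equation}\label{unit}
q:\ Q(\N(\cD))\longrightarrow\Z_M\ ,\qquad q(e_0)=1\ .
\end{equation}
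This is the second assertion of Theorem~2. If $\Gamma$ has prime order, then $q$ is a left inverse of the first map in (\ref{Qseq}). This gives (\ref{main}) for the groups not treated in section~3, and completes the proof of Theorem~1.

Comparing with section~2.2, we see that the twisted and untwisted charge groups agree at every level for SO$(2n)$, for $E_6/\Z_3$, and for the non-pathological SU$(n)/\Z_p$. Explicitly, they are
$$\Z_M\oplus\Z_{\gcd(M,2^{n-1})}\ \text{ for SO}(2n)\ ,\qquad\Z_M\oplus2\cdot\Z_{\gcd(M,27)}\ \text{ for }E_6/\Z_3\ .$$
For SU$(n)/\Z_d$ with composite $d$, the charge (\ref{unit}) is the unresolved charge of order $M$ whose existence was left open in \cite{GG06}. The recursion in section~4.2.2 of that paper then gives the same agreement; we have not reproved that recursion here.

\section{Conclusions}

We have determined the untwisted charge group of every simple group with fundamental group of prime order, at every level. Outside type $A$, the only such groups with outer automorphisms are SO$(2n)$ and $E_6/\Z_3$, and for these we have shown that the twisted branes give the same group.

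The pathological models have charge groups of order at most $2D$, whatever the level. What distinguishes them from one another is whether the D0-brane generates its own summand. For SO$(2n+1)$ it never does, since it is equivalent to $2^n$ copies of a resolved brane. For $E_7/\Z_2$ and the half-spin groups it always does.

Outside type $A$, the one family that remains is PSO$(2n)$. Its fixed points have several different stabilisers, and for even $n$ there is a choice of discrete torsion. We have also not treated the pathological SU$(n)/\Z_d$ with composite $d$, nor the twisted branes of the pathological quotients of SU$(n)$. Finally, there is a natural map from $Q(\N)$ to twisted K-theory \cite{EG}, and it would be interesting to know when it is injective.

\appendix

\section{Proof of Proposition 4}

\noindent{\bf The geometry of the fixed points.} The facts in this step are essentially those of \cite{Sch,BFM}; we include the argument. Write $\bar\la$ for the orthogonal projection of $\la$ to $E$. We have $\bar x=0$ and $\vp=(1-w)x$. In particular $\vp\perp E$, so every weight in $E$ is neutral.

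The element $w$ is a product of reflections in roots orthogonal to $E$, so these roots span $E^\perp$. They are the roots of a Levi subgroup $L$. The other root hyperplanes cut $E$ into cones. Each cone is $W$-conjugate to one spanned by $\dim E$ fundamental weights, and these weights must be neutral. There are exactly $\dim E$ neutral fundamental weights: in the order of the table in section~1, both numbers equal
$$n/p-1\ ,\quad n-1\ ,\quad\lfloor n/2\rfloor\ ,\quad n-2\ ,\quad m\ ,\quad2\ ,\quad4\ .$$
So all the cones are conjugate to each other, and $L$ is conjugate to the Levi subgroup whose simple roots are the charged nodes. It follows that $R(L)$ is a polynomial ring over $B=\Z[\Lambda\cap E]$ in fundamental characters of $L$, all of which are charged.

Let $W'$ be the group induced on $E$ by its stabiliser in $W$. It permutes the cones simply transitively. An element that carries a cone to an adjacent one fixes their common wall pointwise. So $W'$ is a reflection group whose chambers are these cones. For each chamber, the weights in its closure are generated by a basis of $\Lambda\cap E$.

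We claim that $C$ is a chamber. The element $g=\exp(2\pi ix)$ lies in the derived group of $L$, and is conjugate in $L$ to $\gamma^{-1}g$. So all charged characters of $L$ vanish at $g$, and this property determines its conjugacy class in the derived group. If $u\in W$ stabilises $E$, then $u(g)$ has the same property. After multiplying $u$ by an element of the Weyl group of $L$, we may therefore assume that $ux-x\in Q^\vee$.

Thus every element of $W'$ is induced by an affine Weyl transformation fixing $\ka x$. The group of such transformations is generated by the reflections in the $\alpha_i$ that define $C$, so no two points of $C$ are $W'$-conjugate. As $C$ is bounded by root hyperplanes, it is a single chamber. We also see that the coset $\Xi=\{\eta\in E:\ka x+\eta\in\Lambda\}$ is $W'$-stable. Finally $\Xi\cap C=\eta_0+(\Lambda\cap\overline C)$, where $\eta_0$ is its unique shortest element.
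\medskip

\noindent{\bf An upper bound for $\Or$.} Let $R(L)\to B$ be the ring homomorphism that sets all charged characters to zero. Compose it with the $R(L)$-linear map $\Z[\Lambda]\to R(L)$ that sends $e^\la$ to the Weyl character of $L$ with highest weight $\la$. The composite $\pi$ is $R$-linear, and $\pi(e^\la)=e^\la$ for $\la\in E$. The grading by the connected centre of $L$ shows that $\pi(e^\la)$ is an integer multiple of $e^{\bar\la}$, and is zero if $\bar\la\notin\Lambda$.

On $R$, the map $\pi$ is a ring homomorphism into $B^{W'}$ that kills the charged representations. For $\nu\in\Lambda\cap\overline C$, let $V_\nu$ be the irreducible representation with extremal weight $\nu$. Then $\pi(V_\nu)$ is the $W'$-orbit sum of $\nu$, plus orbit sums of shorter weights. The quotient of $R$ by the charged representations is the polynomial ring in the neutral fundamental ones, so $\pi$ identifies it with $B^{W'}$. Hence $\Or=B^{W'}/\pi(I)$.

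If $E=0$, there is one fixed weight and $\Or$ is a quotient of $\Z$. Otherwise $\bar\theta\ne0$, and Proposition~1 shows that $\pi(I)B$ contains
$$\pi\Bigl(\sum_{j=0}^{\ka-1}e^{-j\theta}\Bigr)=1+\sum_{j=1}^{\ka-1}c_j\,e^{-j\bar\theta}\ ,\qquad c_j\in\Z\ .$$
The $p$ roots $-w^j\theta$ belong to distinct nodes of the affine diagram, so their mutual inner products are non-positive. Their average is $-\bar\theta$, and hence $(\bar\theta,\bar\theta)\le2/p$. Any $\eta\in E$ with $2(\eta,\bar\theta)/(\bar\theta,\bar\theta)\le\ka-1$ therefore has $(\eta,\theta)<\ka/p$. By Proposition~2 and (\ref{fixed}), $\Or$ needs no more generators than there are fixed weights.
\medskip

\noindent{\bf The brane $e$ generates $\overline\N$.} Let $\varphi=\varphi_0+\nu$ be a fixed weight, with $\nu\in\Lambda\cap\overline C$. The vectors $\eta_0$ and $\nu$ lie in a common closed Weyl chamber. So every weight $\la$ of $V_\nu$ satisfies $(\eta_0,\la)\le(\eta_0,\nu)$ and $|\la|\le|\nu|$. If the first is an equality, then $\nu-\la$ is a sum of roots of $L$, hence orthogonal to $\nu$, and the second then forces $\la=\nu$. Thus $|\eta_0+\la|<|\eta_0+\nu|$ for all $\la\ne\nu$.

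Folding a point into the alcove does not increase its distance from $\ka x$. By (\ref{KW}), $V_\nu\cdot\varphi_0$ therefore contains $\varphi$ exactly once, and all its other constituents are closer to $\ka x$. In $\overline\N$, the product $V_\nu\cdot e$ is thus a power of $\zeta$ times $\varphi^{(0)}$, plus a combination of fixed weights closer to $\ka x$. By induction $e$ generates $\overline\N$ over $\Z[\zeta]\otimes\Or$.

We now have a surjection from $\Z[\zeta]\otimes\Or$ onto a free $\Z[\zeta]$-module, whose rank is at least the number of generators of $\Or$. It must be an isomorphism, and $\Or$ must be free of that rank. \QED

\section{Proof of Proposition 5}

For $\xi\in\Lambda$ with $P(\xi)\ne0$, let $n_j(\xi)$ be the number of positive roots $\alpha$ for which $2^j$ divides $(\xi,\alpha^\vee)$. Then
\begin{equation}\label{val}
v_2(P(\xi))=\sum_{j\ge1}\bigl(n_j(\xi)-n_j(\rho)\bigr)\ .
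\end{equation}
Every term is non-negative. Indeed, it is the multiplicity of the $2^j$th cyclotomic polynomial in the principal specialisation of the character. We use the standard orthogonal coordinates for the classical groups.
\medskip

\noindent{\bf Part (a).} Let $\ell$ be the least common multiple of $\ka$ and $2^c$. For SU$(n)$, Spin$(4m)$ and $E_7$, the only height divisible by $2^c$ is $2^c$ itself. In the first two cases the roots of this height involve disjoint sets of coordinates, and for $E_7$ there is just one. So we can add to $\rho$ an element of $2^c\Lambda$ that changes the pairing with one of these roots to $\ell$, and leaves the pairings with the others unchanged. For Sp$(n)$, we instead replace the coordinate $2^c$ of $\rho=(n,\dots,1)$ by $\ell$.

In each case we obtain a weight $\xi$ on an affine wall, so that $M$ divides $P(\xi)$. Only one factor in Weyl's formula has changed its valuation, and $v_2(P(\xi))=\max\{a,c\}-c$. Since $M$ is even, (a) follows. In particular $a\ge c+1$.
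\medskip

For (b) and (c) we examine the non-zero terms $P(\xi)$ of (\ref{y}). We write $\xi=\frac\ka2\vp+\eta$, with $\eta=\eta_0+\la$.
\medskip

\noindent{\bf SO$(2n+1)$.} Here $\varphi_0+\rho=(\frac\ka2,n-1,\dots,1)$, and $V$ is the spinor. The non-zero terms have first coordinate $\frac{\ka+1}2$, and their other coordinates are those of $\rho=(n-\frac12,\dots,\frac12)$ with one omitted. So $y(V)=f(\frac{\ka+1}2)$, where $f$ is the sum of these $n$ terms, regarded as a polynomial in the first coordinate. This polynomial is odd, and has degree less than $2n$. At each of the points $\frac12,\dots,n-\frac12$ exactly one term is non-zero, and that term equals $\pm1$. Hence $(f-1)/2$ is integral at $2n$ consecutive half-odd-integers, and therefore at all of them. So $y(V)$ is odd.
\medskip

\noindent{\bf SU$(n)/\Z_2$ with $n=2m$, $m$ odd.} For $m=1$ we have $y(V)=\frac\ka2+1$, which is odd exactly when $4\,|\,\ka$. Let $m\ge3$. Modulo $(1,\dots,1)$ we have $\eta_0=(m,\dots,1,m,\dots,1)$, and $\la$ has entries $0$ and $1$. Each half of $\eta$ consists of $m$ distinct elements of $\{1,\dots,m+1\}$, so the two halves share at least $m-1$ values. Each shared value gives a root with $(\xi,\alpha)=\ka/2$. Therefore
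$$n_{a-1}(\xi)\ge m-1\ ,\qquad n_{a-1}(\rho)=\max\{0,\,2m-2^{a-1}\}\ .$$
By (\ref{val}), $P(\xi)$ is even if $2^{a-1}>m+1$. Part (a) gives $2^{a-1}\ge m$, and $m$ is odd. So the only case left is $2^a=n+2$, which is (iii).
\medskip

\noindent{\bf PSp$(n)$ with $n\ge4$.} Put $m=\lfloor n/2\rfloor$. Then $\eta_0=(m,\dots,1,-1,\dots,-m)$, with an extra $0$ in the middle if $n$ is odd. The weight $\la$ has entries $0,\pm1$ and odd sum. So $\eta$ consists of $n$ distinct integers of modulus at most $m+1$, with odd sum. Let $\sigma$ be the number of pairs $i<j$ with $\eta_i+\eta_j=0$. Then $\sigma\ge n-m-2$. For $n=4$ we even have $\sigma\ge1$, because otherwise the $|\eta_i|$ would be $0,1,2,3$, whose sum is even. Each pair gives a coroot with $(\xi,\alpha^\vee)=\ka$. Hence $n_j(\xi)\ge\sigma$ for $j\le a$, while $n_j(\rho)=0$ if $2^j\ge2n$.

Suppose that $\epsilon=1$. For $n=4$ we get $v_2(P(\xi))\ge a-2\ge\mu$. For $n\ge7$ we have $\sigma\ge2$, and the terms $c+2\le j\le a$ of (\ref{val}) give $v_2(P(\xi))\ge2(\mu-1)$. This is at least $\mu$ if $\mu\ge2$.

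Suppose that $\epsilon=-1$, so that $n\ge5$ and $n\equiv1,2$ mod $4$. By (a) we have $2^a>n$, and so $n_a(\rho)=\max\{0,\,n-2^{a-1}\}$. This is smaller than $n-m-2$ unless $2^{a-1}$ is $m+1$ or $m+2$. Since $m$ is odd for $n$ even and even for $n$ odd, the only cases left are $2^a=n+2$ and $2^a=n+3$, which are (iv).
\medskip

\noindent{\bf Cases (iii) and (iv).} Let $V$ be the defining representation. By Proposition~1(b), the parity of (\ref{y}) does not change if we replace $\ka$ by $2^a$. The level is then $1$ or $2$. The complementary sum over $(\la,\vp)<0$ equals $\dim(V)\dim(\varphi_0)-y(V)$, so it has the same parity as $y(V)$. It has just one non-zero term, the dimension of a fundamental representation $\Lambda_i$. Using $\binom{2r}{2s}\equiv\binom rs$ mod $2$, we find:
\begin{center}
\begin{tabular}{l|c|c|c|c}
$G$ & $k$ & $\varphi_0$ & term & dimension mod $2$\\ \hline
SU$(2m)$, $m=2^{a-1}-1$ & $2$ & $\Lambda_m$ & $\Lambda_{m+1}$ & $\binom{2^a-2}{2^{a-1}}$\\[3pt]
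Sp$(2m)$, $m=2^{a-1}-1$ & $1$ & $\Lambda_m$ & $\Lambda_{m-1}$ & $\binom{2^a-1}{2^{a-2}-1}$\\[3pt]
Sp$(n)$, $n=2^a-3$ & $2$ & $\Lambda_n$ & $\Lambda_{n-1}$ & $\binom{2^a-2}{2^{a-1}-2}$
\end{tabular}
\end{center}
All three binomial coefficients are odd, by Lucas' theorem.
\medskip

\noindent{\bf HSpin$(4m)$.} Here $\eta_0=(m-\frac12,\dots,\frac12-m)$, and the entries of $\la$ lie either in $\{0,\pm1\}$ or in $\{\pm\frac12\}$. So $\eta$ consists of $2m$ distinct half-odd-integers of modulus at most $m+\frac12$, or of $2m$ distinct integers of modulus at most $m$. In both cases it contains at least $m-1$ pairs with sum zero, and each pair gives a root with $(\xi,\alpha)=\ka/2$. Thus $n_j(\xi)\ge m-1\ge2$ for $j\le a-1$.

Since $n_j(\rho)=0$ for $j>c$, we get $v_2(P(\xi))\ge2(\mu-1)$, which proves (b). If $m$ is odd, then $2^c\ge2m-1$ implies $2^c\ge2m+2$. Hence $n_c(\rho)=2m-1-2^{c-1}\le m-2$, and $P(\xi)$ is even.
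\medskip

\noindent{\bf $E_7/\Z_2$.} By (a), $16$ divides $s=\ka/2$. The vector $\eta_0=\rho-9\vp$ is the Weyl vector of $E_6$. It is orthogonal to three positive roots, and $|(\eta_0,\alpha)|\le11$ for every root $\alpha$. The charged fundamental representations have dimensions $56$, $912$ and $27664$, and their weights satisfy $|(\la,\alpha)|\le3$. So $|(\eta,\alpha)|\le14$ for all $\alpha$. A regular weight has pairing at least $17$ with some root, so $\eta$ is orthogonal to at least one root.

Regard $f_\eta(s)=P(\eta+s\vp)$ as a polynomial in $s$. If $\eta$ is orthogonal to two or more positive roots, then $f_\eta'(0)=0$. Also $f_\eta(s)$ is even, because $n_4(\xi)\ge2>1=n_4(\rho)$. If $\eta$ is orthogonal to exactly one positive root, then
$$f_\eta(s)=s\,f_\eta'(0)\prod_\alpha\Bigl(1+s\,\frac{(\vp,\alpha)}{(\eta,\alpha)}\Bigr)\ ,$$
where $\alpha$ runs over the other positive roots. Each factor in the product is $2$-adically congruent to $1$ mod $2$. So in both cases $f_\eta(s)\equiv sf_\eta'(0)$ mod $2$. It follows that $y(V)=f(s)\equiv sf'(0)$ mod $2$, where $f$ is the sum of the $f_\eta$ over $(\la,\vp)>0$.

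Finally, $w$ fixes $\eta_0$, reverses $\vp$ and has determinant $-1$. So the sum over $(\la,\vp)<0$ equals $-f(-s)$, and
$$f(s)-f(-s)=\dim(V)\,P(\eta_0+s\vp)\ .$$
The right-hand side vanishes to third order at $s=0$. Hence $f'(0)=0$, and $y(V)$ is even. \QED

\end{document}
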